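\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Imagen}{Im}

\begin{document}

\title[Prescribed units as generators]{Prescribed units as generators in integral group rings of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite simple group and $u$ a unit of $\Z G$. We prove that, apart from finitely many groups $G$, there is a unit $v$ such that $\GEN{u,v}$ has finite index in the unit group modulo its center if and only if $u$ is non-central in every non-commutative Wedderburn component of $\Q G$. This applies to all non-trivial elements of $G$, and to all Bass units of infinite order based on elements of prime order $p>5$. The result holds for any order in a semisimple rational algebra whose non-commutative components are matrix rings of size at least an absolute constant, and $v$ can be chosen in any given subgroup of finite index. It is an arithmetic analogue of the one and a half generation of finite simple groups. A theorem of this kind was known for matrices in $\SL_n(\Z)$ with a cyclic vector.
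\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group. Much of the work on the unit group $\U(\Z G)$ of its integral group ring is directed at two problems: to generate a subgroup of finite index, and to produce free subgroups. The standard units for both purposes are the \emph{Bass units}
$$u_{k,m}(a)=(1+a+\dots+a^{k-1})^m+\frac{1-k^m}{|a|}\,\widehat a \qquad (a\in G,\ k^m\equiv 1 \bmod |a|)$$
and the \emph{bicyclic units} $1+(1-a)h\widehat a$ and $1+\widehat a h(1-a)$, where $a,h\in G$ and $\widehat a$ is the sum of the elements of $\GEN a$. Bass \cite{Bass66} obtained a subgroup of finite index from Bass units when $G$ is cyclic. Ritter and Sehgal \cite{RS91} and Jespers and Leal \cite{JL93} did so from both families for large classes of groups. These generating sets grow with $G$. On the second problem, Marciniak and Sehgal \cite{MS97} showed that each non-trivial bicyclic unit is one of a pair of bicyclic units generating a free group.

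Gon\c calves and del R\'io \cite{GR11}, and then Gon\c calves, Guralnick and del R\'io \cite{GGR14}, studied the second problem with one generator prescribed. Given a Bass unit $u$, they looked for a \emph{free companion}, that is, a Bass or bicyclic unit $v$ such that suitable powers of $u$ and $v$ generate a non-abelian free group. Janssens, Temmerman and Thilmany \cite{JTT25} have obtained free products with prescribed finite subgroups. In this paper we prescribe one generator in the first problem. We fix an arbitrary unit $u$ and ask whether one more unit suffices to generate almost the whole unit group.

We need some terminology. Let $\Lambda$ be an order in a finite dimensional semisimple $\Q$-algebra $A$. Let $\SL(\Lambda)$ be the group of units of $\Lambda$ with reduced norm $1$ in every simple component of $A$. Together with the central units it generates a subgroup of finite index in $\U(\Lambda)$ \cite[Chapter~5]{JR16}. We call $v\in\U(\Lambda)$ a \emph{generating companion} of $u\in \U(\Lambda)$ if $\GEN{u,v}$ contains a subgroup of finite index of $\SL(\Lambda)$. We say that $u$ is \emph{nowhere central} if its image in each non-commutative simple component of $A$ is non-central.

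The model for our question is the theorem of Guralnick and Kantor \cite{GK00} that every non-trivial element of a finite simple group belongs to a generating pair. See \cite{BGH21} for its final form for finite groups, and \cite{Harper} for what is known about infinite groups. For arithmetic groups, Sharma and Venkataramana \cite{SV05} proved that an irreducible non-uniform lattice of higher rank has a subgroup of finite index with three generators, none of which is prescribed. The closest result to ours is due to Meiri \cite{Meiri17}, who answered a question of Lubotzky. He proved that if $n\ge3$ and $u\in\SL_n(\Z)$ has a cyclic vector in $\Q^n$, then there is a transvection $v$ such that $\GEN{u,v^m}$ has finite index for all $m\ge1$. A cyclic vector is necessary for a transvection to work. The units that occur in group rings usually have eigenvalues of very high multiplicity, and they have to be handled in many components at once, over various division algebras. Our main result imposes no condition on $u$ beyond the necessary one.

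\begin{theorem}\label{Main}
There is an absolute constant $n_0$ with the following property. Let $\Lambda$ be an order in a finite dimensional semisimple $\Q$-algebra, each of whose non-commutative simple components is of the form $M_n(D)$, with $D$ a division algebra and $n\ge n_0$. If $u\in\U(\Lambda)$ is nowhere central, then every subgroup of finite index of $\SL(\Lambda)$ contains a generating companion of $u$.
\end{theorem}

In particular, for $n\ge n_0$ every non-scalar matrix in $\SL_n(\Z)$ belongs to a pair generating a subgroup of finite index. For group rings we obtain the following.

\begin{theorem}\label{Simple}
For all but finitely many non-abelian finite simple groups $G$, the following conditions on $u\in\U(\Z G)$ are equivalent.
\begin{enumerate}
\item There is a unit $v$ such that $u$, $v$ and the central units generate a subgroup of finite index in $\U(\Z G)$.
\item $u$ is nowhere central.
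\item Every subgroup of finite index of $\SL(\Z G)$ contains a generating companion of $u$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{BassCor}
Let $G$ be a group for which Theorem~\ref{Simple} holds. Then every non-trivial element of $G$ has a generating companion. So does every Bass unit of infinite order based on an element of prime order $p>5$.
\end{corollary}

\begin{corollary}\label{RankCor}
Let $G$ be a group for which Theorem~\ref{Simple} holds, and let $\rho$ be the rank of the center of $\U(\Z G)$. The least number of generators of a subgroup of finite index in $\U(\Z G)$ is $\max(2,\rho)$.
\end{corollary}

These results have some limitations. The constant $n_0$ is effective but enormous, so for matrices with a cyclic vector in $\SL_n(\Z)$ Meiri's theorem remains the better one. The companion $v$ is built from the Wedderburn decomposition and is not claimed to be a Bass or bicyclic unit. We make no claim about the conjecture on free companions studied in \cite{GR11,GGR14}.

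In Section~\ref{SectionReduction} we reduce everything to the case of a simple algebra. Section~\ref{SectionStrategy} contains a criterion for finite index. We verify it in Section~\ref{SectionFar} when $u$ is far from scalar, and in Section~\ref{SectionClose} when $u$ is close to scalar.

\section{Reduction to simple algebras}\label{SectionReduction}

In this section we deduce the results of the introduction from the following special case.

\begin{theorem}\label{One}
There is an absolute constant $n_0\ge 3$ with the following property. Let $D$ be a finite dimensional division $\Q$-algebra, $n\ge n_0$, $\OO$ an order in $M_n(D)$ and $\Gamma$ a subgroup of finite index in $\SL(\OO)$. Then $\Gamma$ contains a generating companion of each non-central $u\in\U(\OO)$.
\end{theorem}

Any two orders in the same algebra have commensurable unit groups. We use this freely, together with the following two theorems, in which $n\ge3$.
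\begin{itemize}
\item[(E)] If $\OO_D$ is an order in $D$ and $k\ge1$, then the elementary matrices with off-diagonal entry in $k\OO_D$ generate a subgroup of finite index in $\SL(M_n(\OO_D))$ (Bass, Vaserstein; see \cite{Vaserstein73} and \cite[Chapter~11]{JR16}).
\item[(N)] If $\OO$ is an order in $M_n(D)$ and $H$ has finite index in $\SL(\OO)$, then every normal subgroup of $H$ is either finite and central or of finite index (Margulis \cite[Chapter~VIII]{Margulis91}). In particular $[H,H]$ has finite index in $H$.
\end{itemize}
We also note that $1$ is the only root of unity congruent to $1$ modulo $3$ in the ring of algebraic integers. Hence the units in $1+3\OO$ form a torsion-free group.

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\pi_1,\dots,\pi_m$ be the projections onto the non-commutative components, and put $\OO_i=\pi_i(\Lambda)$ and $u_i=\pi_i(u)$. Let $\Gamma$ have finite index in $\SL(\Lambda)$. Choose subgroups $\Gamma_i\subseteq 1+3\OO_i$ of finite index in $\SL(\OO_i)$ whose product is contained in $\Gamma$.

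Suppose that $v_i\in\Gamma_i$ is a generating companion of $u_i$, and let $E_i$ be its normal closure in $\GEN{u_i,v_i}$. Then $E_i$ is non-trivial and torsion-free. By (N), it has finite index in $\SL(\OO_i)$, its abelianization is finite, and all its proper quotients are finite.

Using Theorem~\ref{One}, we choose $v_1,\dots,v_m$ successively. We require that $v_i\in 1+\ell_i\OO_i$, where $\ell_i$ is a prime which does not divide the order of $E_j/[E_j,E_j]$ for any $j<i$. As $E_i$ is a non-trivial subgroup of $1+\ell_i\OO_i$, it has a quotient of order $\ell_i$. So the groups $E_i$ are pairwise non-isomorphic.

Let $v\in\Gamma$ have components $v_1,\dots,v_m$, and let $E$ be its normal closure in $\GEN{u,v}$. Thus $\pi_i(E)=E_i$. For $i\neq j$ the group $N_{ij}=\pi_i(E\cap\ker\pi_j)$ is normal in $E_i$. If it were trivial, then $E_i$ would be an infinite quotient of $E_j$, hence isomorphic to $E_j$. So $N_{ij}$ has finite index. By (N), an iterated commutator of the groups $N_{ij}$, $j\ne i$, also has finite index in $E_i$. It consists of projections of elements of $E$ which are trivial in all other components. Therefore $E$ contains a subgroup of finite index of each factor $\SL(\OO_i)$.
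\end{proof}

\begin{proof}[Proof of Theorem~\ref{Simple}]
By a theorem of Hartley and Shahabi Shojaei \cite{HS82}, which depends on the classification of finite simple groups, a finite subgroup of $\GL_n(D)$ in characteristic $0$ has a metabelian normal subgroup of index bounded in terms of $n$. A simple group $G$ embeds in each non-commutative component of $\Q G$. So Theorem~\ref{Main} applies to $\Z G$ when $|G|$ is large, and (2) implies (3). Clearly (3) implies (1). If $u$ is central in a non-commutative component, then the group in (1) has abelian image there, and so it has infinite index.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{BassCor}]
A non-trivial element of $G$ is nowhere central because $G$ is simple. Let $u=u_{k,m}(a)$ be a Bass unit as in the statement, and suppose that it acts as a scalar in a non-trivial irreducible unitary representation of $G$. For $p$-th roots of unity $\zeta$ and $\zeta'$ we have $|u_{k,m}(\zeta)|=|u_{k,m}(\zeta')|$ only if $\zeta'=\zeta^{\pm1}$ \cite[Lemma~3.5]{GP06}. Hence $a$ has just two eigenvalues $\zeta^{\pm1}$.

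For any conjugate $a'$ of $a$, the space is therefore a sum of irreducible $\GEN{a,a'}$-submodules of dimension at most $2$. A summand of dimension $2$ would give a non-abelian finite subgroup of $\SU(2)$ generated by two elements of order $p>5$, and there is no such group. So all conjugates of $a$ commute, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{RankCor}]
A subgroup of finite index is non-abelian, and the reduced norm maps it onto an abelian group of rank $\rho$. This gives the lower bound. Now take $1\ne u\in G\subseteq\SL(\Z G)$ and a generating companion $v\in\SL(\Z G)$. Let $z_1,\dots,z_\rho$ generate a subgroup of finite index in the center, and put $z_i=1$ for $i>\rho$. Let $H=\GEN{uz_1,vz_2,z_3,\dots,z_\rho}$. By (N), $[H,H]$ has finite index in $\SL(\Z G)$. Also $H$ has finite index modulo $\SL(\Z G)$. So $H$ has finite index.
\end{proof}

\section{Strategy}\label{SectionStrategy}

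The rest of the paper proves Theorem~\ref{One}. Let $F$ be the center of $D$. We write $A=M_n(D)=\End_D(V)$, where $V$ is a right $D$-space of dimension $n\ge3$. Subspaces, dimensions and ranks refer to $D$ unless we say otherwise. We may assume that $\Gamma\subseteq1+3\OO$. If $Z\in A$ is nilpotent, then $(1+Z)^\mu\in\Gamma$ for every sufficiently divisible integer $\mu$.

We will choose $v$ so that $y=v\inv uvu\inv$, or a similar word, differs from the identity by a map of small rank. The way in which finitely many conjugates of $y$ multiply is then governed by a few small matrices, and these can be prescribed by linear conditions on $v$. Suitable commutators of the conjugates will be transvections. The use of commutators of conjugate transvections goes back to \cite{Venkataramana87,Meiri17}. Letting one generator act as a shift is familiar from the embedding theorems of \cite{NN59}.

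Commutators are $[g,h]=ghg\inv h\inv$. In any ring,
\begin{equation}\label{Comm}
[1+X,1+Y]=1+XY\qquad\text{if } X^2=Y^2=YX=0.
\end{equation}

Let $\Delta$ be a subgroup of $\U(\OO)$, and let $\Delta^0$ be its identity component for the Zariski topology of $\GL_\Q(V)$. This is a normal subgroup of finite index. It is irreducible as a topological space, and it contains all unipotent elements of $\Delta$. For $0\ne e\in V$ put
$$M(e)=\{\varphi\in V^*:\ \varphi(e)=0,\text{ and for each }d\in D\text{ there is }k\ge1\text{ with }1+ked\varphi\in\Delta\}.$$
This is a subspace of the left $D$-space $V^*$, and $M(\gamma e)=M(e)\gamma\inv$ for $\gamma\in\Delta$.

\begin{lemma}\label{Criterion}
Suppose that $\Delta^0$ is irreducible on $V$ and that $\dim M(e)\ge2$ for some $e$. Then $\Delta$ contains a subgroup of finite index of $\SL(\OO)$.
\end{lemma}

\begin{proof}
Put $M=M(e)$ and $m=\dim M$. Let $\gamma\in\Delta^0$ be such that $\varphi(\gamma e)\ne0$ for some $\varphi\in M$. If $\varphi'\in M(\gamma e)$ and $\varphi'(e)=0$, then we apply (\ref{Comm}) to multiples of $X=e\varphi$ and $Y=(\gamma e)d\varphi'$, for $d\in D$, and find that $\varphi'\in M$. Hence
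$$\dim(M\cap M\gamma\inv)\ge m-1 .$$
The elements $\gamma$ considered form a non-empty open subset of $\Delta^0$, and the inequality is a closed condition. So it holds for all $\gamma\in\Delta^0$.

A family of subspaces of dimension $m$, any two of which meet in dimension at least $m-1$, either has a common subspace of dimension $m-1$ or lies in a space of dimension $m+1$. The intersection and the sum of the spaces $M\gamma$ are $\Delta^0$-invariant, and $m\ge2$. Thus $n\le m+1$, and $M$ is the whole annihilator of $e$. The same then holds for every vector in the orbit of $e$, and this orbit contains a basis of $V$. We conclude by applying (E) in that basis.
\end{proof}

The next lemma will let us pass from $\Delta$ to $\Delta^0$.

\begin{lemma}\label{Blocks}
Suppose that $\Delta$ is irreducible on $V$ and that $0\neq\varphi\in M(e)$. Then $V=V_1\oplus\dots\oplus V_m$, where the $V_i$ are irreducible $\Delta^0$-submodules permuted transitively by $\Delta$, and every $\gamma\in\Delta$ with $\varphi(\gamma e)\ne0$ stabilizes $V_1$.
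\end{lemma}

\begin{proof}
By Clifford's theorem, $V$ is a direct sum of irreducible $\Delta^0$-submodules $V_i$. The map $e\varphi$ lies in the $\Q$-span of $\Delta^0$ and has rank one. So it is non-zero on exactly one summand, say $V_1$. Then $e\in V_1$, and $\varphi$ vanishes on the other summands. Moreover $V_1$ is isomorphic to no other summand, so it is a homogeneous component. Since $\Delta$ permutes the homogeneous components transitively, the lemma follows.
\end{proof}

We now describe the configuration that we will realize. Let $r\ge1$. The $\Q$-algebra $M_r(D)$ is generated by two elements $B_1,B_2$, since this is an open condition which can be satisfied after extending scalars to $\C$. For $k\in\Z$ define $B(k)\in M_r(D)$ by
\begin{equation}\label{Pattern}
B(3)=B(4)=B(5)=B(-6)=1,\qquad B(-8)=B_1,\qquad B(-10)=B_2,
\end{equation}
and $B(k)=0$ for all other $k$. Put $I=\{-9,-8,\dots,10\}$. Let $\eta$ be the first standard basis vector of $D^r$, and $\eta^*$ the first coordinate function. In what follows the letter $\Psi$, with or without decorations, denotes a linear map $D^r\to V$, and $\Phi$ a linear map $V\to D^r$.

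\begin{proposition}\label{Config}
Suppose that $\Delta$ contains elements $y_i=1+\Psi_i\Phi_i+\Psi'_i\Phi'_i$, $i\in I$, such that $\Phi_i\Psi'_j=0$ for all $i,j\in I$, and
$$\Phi_i\Psi_j=\nu B(j-i),\qquad \Phi'_i\Psi'_j=\nu' B(j-i)\qquad\text{whenever } -10\le j-i\le5,$$
where $\nu,\nu'\in\Q$ and $\nu\ne0,\nu'$. Then there is $e\in V$ such that $\eta^*\Phi_3$ and $\eta^*\Phi_5$ are independent elements of $M(e)$, while $\eta^*\Phi_{-7}e\neq0$ and $\eta^*\Phi_{-8}e\ne0$.
\end{proposition}

Observe that nothing is assumed about the products $\Phi'_i\Psi_j$. In Section~\ref{SectionFar} we will have no control over them.

\begin{proof}
Let $\aaa$ be the $\Q$-span of the maps $\Psi'_iC\Phi_j$, with $i,j\in I$ and $C\in M_r(D)$. Put $R=M_r(D)\times M_r(D)$ and $G_{ij}=(\Phi_i\Psi_j,\Phi'_i\Psi'_j)\in R$. For $C=(C_1,C_2)\in R$ put
$$(i,C,j)=\Psi_iC_1\Phi_j+\Psi'_iC_2\Phi'_j .$$
These maps, together with $1$ and $\aaa$, span a subalgebra of $A$ in which $\aaa$ is an ideal, and
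$$(i,C,j)(k,C',l)\equiv(i,CG_{jk}C',l)\pmod\aaa .$$

\noindent\emph{Step 1}. We first work modulo $\aaa$. If $G_{ji}=0$, let $R_{ij}$ be the set of $C\in R$ such that $\Delta$ meets $1+k(i,C,j)+\aaa$ for some $k\ge1$. This is a $\Q$-subspace of $R$, and $1\in R_{ii}$. By (\ref{Comm}),
\begin{equation}\label{Rule}
R_{ij}G_{jk}R_{kl}\subseteq R_{il}\qquad\text{if } G_{ji}=G_{lk}=G_{li}=0 .
\end{equation}
Let $i\in\{-4,0,3,5\}$ and $p\in\{3,4,5\}$. As $B(-p)=0$, we have $G_{i+p,i}=G_{i,i-p}=0$. Three applications of (\ref{Rule}) give
$$R_{ii}G_{i,i+p}\subseteq R_{i,i+p},\qquad G_{i-p,i}\in R_{i-p,i},\qquad R_{i,i+p}G_{i+p,i-p}R_{i-p,i}\subseteq R_{ii}.$$
So $R_{ii}$ is closed under right multiplication by
$$G_{i,i+p}G_{i+p,i-p}G_{i-p,i}=(\nu^3B(-2p),\nu'^3B(-2p)).$$
For $p=3$ this is $(\nu^3,\nu'^3)$, which together with $1$ spans a space containing $(1,0)$. Using $p=4$ and $p=5$ we deduce that $M_r(D)\times0\subseteq R_{ii}$.

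\noindent\emph{Step 2}. We now remove the error terms. Let $l\in\{3,5\}$ and $d\in D$. By Step~1, $\Delta$ contains elements $P_a=1+Z_a$, for $a=1,2,3$, with $Z_a\in X_a+\aaa$, where
$$X_1=k_1\Psi_{-4}\Phi_{-4},\qquad X_2=k_2\Psi_0\Phi_0,\qquad X_3=k_3\Psi_l\,\eta d\eta^*\,\Phi_l$$
and $k_1,k_2,k_3$ are positive integers. We choose $P_1$ and $P_2$ independently of $l$ and $d$. Since $B(k)=0$ for $k=0,-3,-4,-5,-7,-9$, we have $X_aX_b=0$ for $a\ge b$. Also $Z_a\aaa=X_a\aaa=0$. Hence $Z_aZ_b=Z_aX_b$ and $Z_a^3=0$.

Write $[P_2,P_3]=1+\kappa$. Then $\kappa\equiv X_2X_3$ modulo $\aaa$, by (\ref{Comm}). Moreover $\kappa$ is a combination of monomials of degree at least two in $Z_2$ and $Z_3$, so $\kappa\in AX_2+AX_3$. It follows that $\kappa Z_1=\kappa^2=0$. Therefore
$$[P_1,1+\kappa]=(1+\kappa+Z_1\kappa)(1-\kappa)=1+Z_1X_2X_3=1+k_2k_3\nu\; e\,d\,\eta^*\Phi_l ,$$
where $e=Z_1\Psi_0\eta$.

For $h\in\{-8,-7,3,5\}$ we have $\Phi_he=\Phi_hX_1\Psi_0\eta=k_1\nu^2B(-4-h)\eta$. This is zero for $h=3,5$ and is a non-zero multiple of $\eta$ for $h=-7,-8$. As $d$ was arbitrary, $\eta^*\Phi_l\in M(e)$. Finally $\Phi_3\Psi_6=\Phi_5\Psi_8=\nu$ and $\Phi_5\Psi_6=0$, so the two functionals are independent.
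\end{proof}

For $x\in A$, we say that $\Psi$ \emph{generates} for $x$ if no proper $x$-invariant subspace contains $\Imagen\Psi$. We say that $\Phi$ \emph{cogenerates} for $x$ if no non-zero $x$-invariant subspace lies in $\ker\Phi$. These are Zariski open conditions on $(x,\Psi)$ and $(x,\Phi)$. In particular, if $\Phi_2$ cogenerates for $x$ and $\Phi_1$ is arbitrary, then $\Phi_1+\tau\Phi_2$ cogenerates for all but finitely many $\tau\in\Q$.

We distinguish two cases according to the size of
$$s=\min_{\lambda\in F}\rank(u-\lambda)\ge1 .$$
Put $J=2^{40}$ and $K=4J+6$. In the next section $s>n/K$, and in the last one $s\le n/K$.

\section{$u$ far from scalar}\label{SectionFar}

In this section $s>n/K$. The companion will be $v=v_0t$, where $v_0$ is unipotent and commutes with $u$, and $t-1$ has rank about $n^{2/3}$.

Let $[D:F]=\delta^2$. Each embedding $\sigma:F\to\C$ identifies $A\otimes_\sigma\C$ with the algebra of endomorphisms of $V_\sigma=\C^{n\delta}$. It also identifies $\Hom_D(D^r,V)\otimes_\sigma\C$ with $\Hom(\C^{r\delta},V_\sigma)$, and similarly for maps $V\to D^r$. These identifications respect composition and multiply ranks by $\delta$. Rational points are Zariski dense in an affine space. So an open condition on $\Psi$ or $\Phi$ can be satisfied over $D$ if it can be satisfied over $\C$ for each $\sigma$. We have
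\begin{equation}\label{Far}
\rank_\C(u-\lambda)\ge n\delta/K\qquad\text{on }V_\sigma,\text{ for all }\lambda\in\C .
\end{equation}
For $\lambda\in\sigma(F)$ this is our assumption. Any other eigenvalue has a different conjugate over $\sigma(F)$, with an eigenspace of the same dimension.

Put $r=\lceil 2\cdot121^2\,n^{2/3}\rceil$. We choose $n_0$ so that $n/K\ge83r$ for all $n\ge n_0$.

\begin{lemma}\label{Shift}
There is $v_0\in\Gamma$ commuting with $u$ such that $x_0=u^2v_0$ has the following properties on each $V_\sigma$, for all complex polynomials $f$ and $g$ of degree at most $40$.
\begin{enumerate}
\item If $f\neq0$ then $\dim_\C\ker f(x_0)\le r\delta$.
\item If $(f,g)\ne(0,0)$ then $\rank_\C(f(x_0)+ug(x_0))\ge 82r\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $V$ as a $D[X]$-module, with $X$ acting as $u$. The indecomposable torsion modules $U_{q,\ell}$ are indexed by the monic irreducible polynomials $q\in F[X]$ and the integers $\ell\ge1$, and $U_{q,\ell}$ is a direct summand of $D[X]/(q^\ell)$ \cite[Chapter~3]{Jacobson43}. So over $\C$ it becomes a sum of Jordan blocks of size $\ell$, at most $\delta$ of them for each root of $\sigma(q)$. In particular $\dim U_{q,\ell}\ge\ell$. Write
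$$V=\bigoplus_{q,\ell} U_{q,\ell}\otimes_\Q\Q^{m(q,\ell)},$$
and let $Z$ act on each factor $\Q^{m(q,\ell)}$ as a single nilpotent Jordan block. Let $v_0\in\Gamma$ be a positive power of $1+Z$.

Let $Y$ act as $v_0-1$. Then $V_\sigma$ is a direct sum of $\C[X,Y]$-modules
$$E=\C[X,Y]/((X-\lambda)^\ell,Y^m).$$
For given $\lambda$ and $\ell$ there are at most $\delta$ such summands, all with the same $m=m(\lambda,\ell)$. For given $\lambda$ we have $\sum_\ell \ell\, m(\lambda,\ell)\le n$. Separating the terms with $\ell\le n^{1/3}$ from the others, we get
$$\sum_\ell\min(\ell,m(\lambda,\ell))\le2n^{2/3}.$$

The operator $f(x_0)+ug(x_0)$ is given by the polynomial
$$h(X,Y)=f(X^2(1+Y))+Xg(X^2(1+Y)),$$
of degree at most $121$. If $(f,g)\ne(0,0)$ then $h(X,0)=f(X^2)+Xg(X^2)\ne0$.

Assume first that $f+\lambda g\ne0$ for every eigenvalue $\lambda$ of $u$. As $\lambda\ne0$, this means that $h(\lambda,Y)\ne0$. The kernel of $h$ on $E$ has the same dimension as $E/hE$. This dimension is at most $\ell\dim\C[X,Y]/(X-\lambda,h)\le121\ell$, and at most $m\dim\C[X,Y]/(Y,h)\le121m$. It is zero unless $h(\lambda,0)=0$, which happens for at most $121$ values of $\lambda$. So the kernel of $h$ on $V_\sigma$ has dimension at most $2\cdot121^2n^{2/3}\delta\le r\delta$. This proves (1), by taking $g=0$, and it proves (2) in the present case.

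Otherwise $f=-\lambda g$ with $g\neq0$, and the operator is $(u-\lambda)g(x_0)$. By (\ref{Far}) and (1), its rank is at least $n\delta/K-r\delta\ge82r\delta$.
\end{proof}

\begin{lemma}\label{Maps}
There are maps $\Psi$, generating for $x_0$, and $\Phi$, cogenerating for $x_0$, such that
\begin{equation}\label{Linear}
\Phi x_0^k\Psi=B(k)\quad\text{and}\quad\Phi x_0^ku\Psi=0\qquad(|k|\le19).
\end{equation}
\end{lemma}

\begin{proof}
We first find a generating $\Psi$ such that the $82$ maps $x_0^k\Psi$ and $x_0^ku\Psi$, with $|k|\le20$, together define an injective map $D^{82r}\to V$. Both conditions are open, so we may check them separately and over $\C$. There $\Psi$ is a tuple of $r\delta$ vectors $\xi_j\in V_\sigma$.

By Lemma~\ref{Shift}(1), $x_0$ has at most $r\delta$ Jordan blocks for each eigenvalue, so some $\Psi$ generates. For injectivity we use a standard dimension count (compare \cite{BS99}). By Lemma~\ref{Shift}(2), the operators $x_0^k$ and $x_0^ku$ are a basis of a space $\mathcal W$ of dimension $82$, whose non-zero elements have rank at least $82r\delta$. Injectivity fails when $\sum_jT_j\xi_j=0$ for some non-zero $(T_j)\in\mathcal W^{r\delta}$. Each such tuple imposes at least $82r\delta$ linear conditions on $\Psi$, and the tuples up to scalars form a variety of dimension $82r\delta-1$. So the maps $\Psi$ for which injectivity fails lie in a proper subvariety.

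Let $W_0$ be the sum of the images of $x_0^k\Psi$ and $x_0^ku\Psi$ for $|k|\le19$. By injectivity there is a map $\Phi_1$ satisfying (\ref{Linear}). Injectivity for $|k|\le 20$ also shows that the subspace of $V_\sigma$ corresponding to $W_0$ contains no eigenvector of $x_0$: consider the largest $k$ that occurs in such a vector. The eigenspaces of $x_0$ have dimension at most $r\delta$. So over $\C$ a generic map vanishing on $W_0$ is injective on all of them, and therefore cogenerates. Hence some $\Phi_2$ over $D$ vanishes on $W_0$ and cogenerates. We take $\Phi=\Phi_1+\tau\Phi_2$ for a suitable $\tau\in\Q$.
\end{proof}

Since $\Phi\Psi=0$, there are infinitely many positive integers $\mu$ such that $t=1+\mu\Psi\Phi\in\Gamma$. For such a $\mu$ we put $v=v_0t\in\Gamma$ and $\Delta=\GEN{u,v}$. This group contains
$$x=u^2v=x_0t\qquad\text{and}\qquad y=v\inv uvu\inv=t\inv utu\inv=1-\mu\Psi\Phi+\mu u\Psi\Phi u\inv .$$
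In the last equality we used $\Phi u\Psi=0$. It also gives $(y-1)^3=0$, so that $y\in\Delta^0$.

We have $\Phi x\inv=\Phi x_0\inv$, and for $k\ge1$
\begin{equation}\label{Powers}
x^k=x_0^k+\mu\sum_{j=0}^{k-1}x_0^{k-j}\Psi\Phi x^j,\qquad
x^{-k}=x_0^{-k}-\mu\sum_{j=1}^{k}x_0^{j-k}\Psi\Phi x^{-j}.
\end{equation}
Recall that $B(k)=0$ for $-5\le k\le2$. By induction on $|k|$, (\ref{Linear}) and (\ref{Powers}) give
\begin{equation}\label{True}
x^ku\Psi=x_0^ku\Psi\quad(|k|\le19),\qquad \Phi x^k\Psi=B(k)\quad(-10\le k\le5).
\end{equation}

\begin{lemma}\label{Irreducible}
For all $\mu$ with at most one exception, $\GEN{x,y}$ is irreducible on $V$.
\end{lemma}

\begin{proof}
Let $W\ne0,V$ be an invariant subspace. If $W\subseteq\ker\Phi$ or $\Imagen\Psi\subseteq W$, then $W$ is invariant under $t$, and hence under $x_0$. This contradicts Lemma~\ref{Maps}. So neither inclusion holds. Let
$$S=\{(\Phi w,\Phi u\inv w):w\in W\}\subseteq D^r\oplus D^r .$$
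If $(\xi,\xi')\in S$, then applying $y-1$ shows that $u\Psi\xi'-\Psi\xi\in W$. Now apply $x^k$, with $-10\le k\le5$, and use (\ref{Linear}) and (\ref{True}). We find that $S$ contains an element with first coordinate $-B(k)\xi$, and that if $\xi=0$ it contains $(0,B(k)\xi')$.

Since the $B(k)$ generate $M_r(D)$, it follows that $\Phi(W)=D^r$, and that $S\cap(0\oplus D^r)$ is either $0$ or $0\oplus D^r$. In the second case $S=D^r\oplus D^r$, and $\Imagen\Psi\subseteq W$. So $S$ is the graph of some $L\in M_r(D)$. Put
$$\Phi^\sharp=\Phi u\inv-L\Phi,\qquad\Psi^\sharp=u\Psi L-\Psi .$$
Then $\Imagen\Psi^\sharp\subseteq W\subseteq\ker\Phi^\sharp$. In particular $L\ne0$, and $\Phi^\sharp x^k\Psi^\sharp=0$ for all $k$.

By (\ref{True}), $\Phi x^j\Psi^\sharp=-B(j)$ for $0\le j\le5$. So (\ref{Powers}) gives $x^k\Psi^\sharp=x_0^k\Psi^\sharp$ for $0\le k\le3$. As $\Phi^\sharp x_0^ku\Psi=B(k)$, we obtain
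\begin{equation}\label{Low}
\Phi^\sharp x_0^k\Psi=B(k)L\qquad(0\le k\le3).
\end{equation}
For $k=3$ this says that $2L=\Phi u\inv x_0^3\Psi$. Thus $L$, $\Phi^\sharp$ and $\Psi^\sharp$ depend neither on $W$ nor on $\mu$. Finally, (\ref{Powers}) and (\ref{Low}) give
$$0=\Phi^\sharp x^6\Psi^\sharp=\Phi^\sharp x_0^6\Psi^\sharp-\mu\sum_{j=3}^5\Phi^\sharp x_0^{6-j}\Psi=\Phi^\sharp x_0^6\Psi^\sharp-\mu L .$$
As $L\ne0$, this holds for at most one $\mu$.
\end{proof}

Fix a non-exceptional $\mu$. The elements $y_i=x^iyx^{-i}$ have the form required in Proposition~\ref{Config}, with
$$\Psi_i=-\mu x^i\Psi,\qquad\Phi_i=\Phi x^{-i},\qquad\Psi'_i=\mu x^iu\Psi,\qquad\Phi'_i=\Phi u\inv x^{-i}.$$
By (\ref{Linear}) and (\ref{True}), its hypotheses hold with $\nu=-\mu$ and $\nu'=\mu$. We obtain $e\in V$ with $\dim M(e)\ge2$ and $\varphi=\eta^*\Phi x^{-3}\in M(e)$, such that $\varphi(x^{10}e)$ and $\varphi(x^{11}e)$ are non-zero.

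Apply Lemma~\ref{Blocks} to $e$ and $\varphi$. The summand $V_1$ is stabilized by $x^{10}$ and $x^{11}$, hence by $x$. It is also stabilized by $y\in\Delta^0$. So $V_1=V$ by Lemma~\ref{Irreducible}. Now Lemma~\ref{Criterion} shows that $v$ is a generating companion of $u$.

\section{$u$ close to scalar}\label{SectionClose}

In this section $s\le n/K$, and we take $r=s$. Write
$$u=\lambda(1+\Psi\Phi),$$
with $0\ne\lambda\in F$, $\Psi$ injective and $\Phi$ surjective. Put $c=\Phi\Psi$. Then $1+c$ is invertible. We will prescribe the matrices $\Phi v^k\Psi$ for $|k|\le J$.

For $i\in I$ put $\alpha_i=2^{2i+19}$ and $\beta_i=2^{2i+20}$. These are the numbers $2,4,\dots,2^{40}=J$. A non-zero difference of two of them determines the ordered pair. So we can define $T(k)\in M_r(D)$ by
$$T(\alpha_j-\beta_i)=T(\beta_j-\beta_i)=B(j-i)(1+c)\qquad(i,j\in I),$$
and $T(k)=0$ for all other $k$. Note that $T(0)=0$.

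\begin{lemma}\label{Close}
There are $v\in\Gamma$ and a non-zero integer $\nu$ such that $\Psi$ generates for $v$, $\Phi$ cogenerates for $v$, and
$$\Phi v^k\Psi=c+\nu T(k)\qquad(|k|\le J).$$
\end{lemma}

\begin{proof}
Choose a subspace $U_0\supseteq\Imagen\Psi$, of dimension $m\le2s$, with $\Phi(U_0)=D^r$. Choose a complement of $U_0$ contained in $\ker\Phi$. Since $m(2J+3)\le n$, we can write this complement as $U_1\oplus\dots\oplus U_{2J+1}\oplus U'$, with $\dim U_j=m$. Let $Z\in A$ map $U_j$ isomorphically onto $U_{j+1}$ for $0\le j\le2J$, and vanish on $U_{2J+1}\oplus U'$. Let $v_0\in\Gamma$ be a positive power of $1+Z$. Then $\Phi v_0=\Phi$, and the subspaces $v_0^kU_0$, for $-J\le k\le J+1$, are independent. Put
$$W_0=\bigoplus_{|k|\le J}v_0^kU_0 .$$
This subspace has codimension at least $2$.

Take a basis $b_1,\dots,b_m$ of $U_0$ with $b_1\in\Imagen\Psi$. Extend the vectors $v_0^kb_i$, for $-J\le k\le J+1$, to a basis of $V$. There is a map $v_1$ which agrees with $v_0$ on $W_0$ and which, up to signs, permutes this basis in a single cycle. We choose the sign at a basis vector outside $W_0$ so that the matrix of $v_1$ lies in $\SL_n(\Z)$. The map $\Psi$ generates for $v_1$. If $\varphi$ is the coordinate function of a basis vector outside $W_0$, then $\eta\varphi$ cogenerates for $v_1$ and vanishes on $W_0$.

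The map $v_0\inv v_1$ fixes $W_0$ pointwise and has Dieudonn\'e determinant $1$. It is therefore a product $\prod_j(1+e_j\varphi_j)$ of transvections with $\varphi_j(W_0)=0$. For $\tau\in\Q$ put
$$w(\tau)=v_0\prod_j(1+\tau e_j\varphi_j).$$
Then $w(1)=v_1$, and $w(\tau)^k\Psi=v_0^k\Psi$ for $|k|\le J$.

Since $\Phi(U_0)=D^r$, there is a linear map $\Theta:V\to U_0$ with $\Theta(U_0)=0$ and $\Phi\Theta v_0^k\Psi=T(k)$ for $|k|\le J$. We may change $\Phi\Theta$ by a rational multiple of $\eta\varphi$, and so we may assume that $\Phi\Theta$ cogenerates for $v_1$.

Consider the pairs $(\tau,\nu)\in\Q^2$ such that $\Psi$ generates for $w(\tau)$ and $\Phi+\nu\Phi\Theta$ cogenerates for $w(\tau)$. They form a Zariski open set, which contains $(1,\nu)$ for almost all $\nu$. So this set contains a pair of non-zero integers which are so divisible that $w(\tau)$ and $g=1+\nu\Theta$ belong to $\Gamma$. Put $v=gw(\tau)g\inv$. As $g\Psi=\Psi$ and $\Phi g=\Phi+\nu\Phi\Theta$, the map $\Psi$ generates for $v$, the map $\Phi$ cogenerates for $v$, and
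$$\Phi v^k\Psi=(\Phi+\nu\Phi\Theta)v_0^k\Psi=c+\nu T(k)\qquad(|k|\le J).\qedhere$$
\end{proof}

Let $\Delta=\GEN{u,v}$. Put $P_k=v^k\Psi$, $Q_k=\Phi v^{-k}$ and $u_k=v^kuv^{-k}=\lambda(1+P_kQ_k)$. For all $i,j\in I$, Lemma~\ref{Close} gives
\begin{equation}\label{Gram}
\begin{split}
Q_{\alpha_i}P_{\alpha_j}&=Q_{\alpha_i}P_{\beta_j}=c,\\
Q_{\beta_i}P_{\alpha_j}&=Q_{\beta_i}P_{\beta_j}=c+\nu B(j-i)(1+c).
\end{split}
\end{equation}
We have $u_k\inv=\lambda\inv(1-P_k(1+c)\inv Q_k)$. Using $Q_{\alpha_i}P_{\beta_i}=c$, we find
$$y_i:=u_{\alpha_i}\inv u_{\beta_i}=1+\Psi_i\Phi_i+\Psi'_i\Phi'_i,$$
where
$$\Psi_i=P_{\alpha_i}(1+c)\inv,\quad\Phi_i=Q_{\beta_i}-Q_{\alpha_i},\quad\Psi'_i=P_{\beta_i}-P_{\alpha_i},\quad\Phi'_i=Q_{\beta_i}.$$
By (\ref{Gram}), $\Phi_i\Psi'_j=\Phi'_i\Psi'_j=0$ and $\Phi_i\Psi_j=\nu B(j-i)$. So Proposition~\ref{Config} applies with $\nu'=0$, and $\dim M(e)\ge2$ for some $e$.

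Next we show that $\Delta$ is irreducible. Let $W\ne0$ be an invariant subspace and put $S=\Phi(W)$. Then $S\ne0$, because $\Phi$ cogenerates. Also $\Psi(S)=(u-\lambda)W\subseteq W$. Hence $S$ is invariant under all the matrices $\Phi v^k\Psi$. So it is invariant under $c$ and under all the $T(k)$, and therefore under all the $B(k)$. Thus $S=D^r$ and $\Imagen\Psi\subseteq W$. As $\Psi$ generates, $W=V$.

Let $V=V_1\oplus\dots\oplus V_m$ be the decomposition in Lemma~\ref{Blocks}. If $v$ permuted the summands non-trivially, then two of its eigenvalues would have as ratio a root of unity other than $1$. This is impossible, since the eigenvalues are algebraic units congruent to $1$ modulo $3$. So $v$ stabilizes each $V_i$, and $u$ permutes them in a single cycle. Then $\ker(u-\lambda)$ projects injectively into $V_1$, whence $n-s\le n/m$. As $s<n/2$, we get $m=1$.

By Lemma~\ref{Criterion}, $v$ is a generating companion of $u$. This completes the proof of Theorem~\ref{One}.

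\end{document}
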